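\documentclass[reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[colorlinks,linkcolor=black,citecolor=blue]{hyperref}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\T}{\mathbb T}
\newcommand{\R}{\mathbb R}
\newcommand{\cL}{\mathcal L}
\newcommand{\cK}{\mathcal K}
\newcommand{\cO}{\mathcal O}
\newcommand{\cE}{\mathcal E}
\newcommand{\g}{\mathfrak g}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fq}{\mathfrak q}
\newcommand{\ve}{\varepsilon}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\Id}{\mathrm{Id}}

\begin{document}

\title[Critical non-uniqueness for stochastic hyper-viscous NSE]{Non-uniqueness for 3D stochastic hyper-viscous Navier--Stokes equations: the critical endpoints and larger supercritical regimes}
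\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the 3D Navier--Stokes equations on the torus with viscosity $(-\Delta)^\alpha$, additive noise and arbitrary $L^2_x$ data. For $\alpha<2$, probabilistically strong solutions were known to be non-unique in two open supercritical regimes of spaces $L^\gamma_tW^{s,p}_x$. We prove non-uniqueness in the scaling-critical endpoint spaces themselves: in $L_t^{2\alpha/(2\alpha-1)}L^\infty_x$ for $1<\alpha<5/2$, and in $C_tL_x^{3/(2\alpha-1)}$ for $5/4<\alpha<2$. In contrast, every subcritical Lebesgue space and every critical one with finite exponents is a uniqueness class. For each $\alpha\in(5/4,5/2)$ we also strictly enlarge both supercritical regimes, and for $\alpha$ close to $5/2$ we cover all supercritical Lebesgue spaces.
\end{abstract}

\maketitle

\section{Introduction and main results}

\subsection{Background}
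Fix $T>0$ and consider on $[0,T]\times\T^3$, $\T^3=(\R/2\pi\mathbb Z)^3$, the stochastic hyper-viscous Navier--Stokes equations (NSE)
\begin{equation}\label{SNS}
\mathrm du+\big(Au+\dv(u\otimes u)+\nabla P\big)\,\mathrm dt=\mathrm dW,\qquad \dv u=0,\qquad u(0)=u_0,
\end{equation}
where $A=(-\Delta)^\alpha$. The viscosity has been normalized to one by rescaling time and amplitude. The noise $W$ is a $GG^*$-Wiener process on a stochastic basis satisfying the usual conditions. We only assume that $G$ is Hilbert--Schmidt with values in $L^2_\sigma$, the space of divergence-free and mean-free fields in $L^2_x$. The case $G=0$ is allowed.

When $\alpha\ge5/4$, every datum in $L^2_\sigma$ generates a unique solution in the energy class $C_tL^2_x\cap L^2_tH^\alpha_x$, the Leray--Hopf solution. This is due to Lions \cite{Lions}; for noise see the variational theory in \cite{LR}. Larger classes behave differently. Buckmaster and Vicol \cite{BV} proved non-uniqueness in $C_tL^2_x$ for $\alpha=1$, and this was extended to $\alpha<5/4$ in \cite{BCV,LT}. Cheskidov and Luo \cite{CL1,CL2} came arbitrarily close to the endpoints of the Lady\v zhenskaya--Prodi--Serrin (LPS) condition, at $L^2_tL^\infty_x$ and, in two dimensions, at $C_tL^2_x$. Stochastic results of this kind were obtained in \cite{HZZ,CDZ}.

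Beyond the Lions exponent, Li, Qu, Zeng and Zhang \cite{LQZZ} proved non-uniqueness for $\alpha<2$ in two open supercritical regimes $\mathcal S_1,\mathcal S_2$, recalled below. Cao, Zeng and Zhang \cite{CZZ} proved the corresponding theorem for \eqref{SNS} with any prescribed $L^2_\sigma$ datum. Their theorem is our starting point. It leaves two questions open.
\begin{enumerate}[(i)]
\item Each regime has an LPS endpoint on its boundary. Is the endpoint space a uniqueness class?
\item Does non-uniqueness hold between $\mathcal S_1\cup\mathcal S_2$ and the LPS line, as expected in \cite{LQZZ}?
\end{enumerate}
We answer the first question, in the negative, and give a partial answer to the second.

Several recent works concern other critical classes. Non-uniqueness from rough data, or for mild solutions in Besov spaces of negative order, is proved in \cite{CP,Fu,CH,CLY}. Instantaneous Type I blow-up for $\alpha=1$ is constructed in \cite{CDP}, and non-uniqueness in $C_tL^2_x$ for the two-dimensional NSE in \cite{Hou}.

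\subsection{Formulation of main results}
\begin{definition}\label{def}
A (probabilistically strong, analytically weak) solution of \eqref{SNS} is a progressively measurable, divergence-free and mean-free process $u$ with paths in $L^2_{t,x}\cap C_tH^{-3}_x$ such that, almost surely, for all $t\in[0,T]$ and all smooth divergence-free $\phi$,
\[
\langle u(t),\phi\rangle=\langle u_0,\phi\rangle+\int_0^t\big(\langle u\otimes u,\nabla\phi\rangle-\langle u,A\phi\rangle\big)\,\mathrm dt'+\langle W(t),\phi\rangle .
\]
\end{definition}

Let $z(t)=e^{-tA}u_0+\int_0^te^{-(t-t')A}\,\mathrm dW(t')$. Its norm in $C_tL^2_x$ has moments of all orders. For $s\ge0$ and $\gamma,p\in[1,\infty]$ set
\[
\g=\g(s,\gamma,p):=\frac{2\alpha}\gamma+\frac3p-(2\alpha-1)-s,\qquad d:=5-2\alpha .
\]
The space $L^\gamma_tW^{s,p}_x$ is supercritical, critical or subcritical according as $\g>0$, $\g=0$ or $\g<0$. The regimes of \cite{LQZZ,CZZ} are
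\[
\mathcal S_1=\{\g>d/\gamma\}\quad(5/4\le\alpha<2),\qquad \mathcal S_2=\{\g>d/p\}\quad(1\le\alpha<2).
\]
Our first theorem reaches their boundary.

\begin{theorem}\label{thm1}
Let $1<\alpha<5/2$, $s\ge0$ and $\gamma,p\in[1,\infty]$. If $\gamma>p$, assume also $\alpha>5/4$. Suppose that
\begin{equation}\label{range}
\g>\frac d{\max(\gamma,p)},\qquad\text{or}\qquad \g=\frac d{\max(\gamma,p)}\ \text{ and }\ \frac1\gamma+\frac1p<1 .
\end{equation}
Let $u_0\in L^2_\sigma$ and $\epsilon>0$, and let $\widetilde u$ be a smooth deterministic divergence-free and mean-free field with $\widetilde u(0)=0$. Then \eqref{SNS} has a solution $u$ such that $\|u\|_{L^2_{t,x}}$ has moments of all orders and
\begin{equation}\label{close}
\|u-z-\widetilde u\|_{L^1_tL^2_x}+\|u-z-\widetilde u\|_{L^\gamma_tW^{s,p}_x}\le\epsilon\qquad\text{almost surely}.
\end{equation}
If $\gamma=\infty$, then $u-z\in C_tW^{s,p}_x$. In particular, there are infinitely many non-Leray--Hopf solutions with $u-z$ in the scaling-critical space
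\[
L_t^{\frac{2\alpha}{2\alpha-1}}L^\infty_x\quad\text{if }1<\alpha<\tfrac52,
\qquad\text{and likewise in}\qquad
C_tL_x^{\frac3{2\alpha-1}}\quad\text{if }\tfrac54<\alpha<2 .
\]
\end{theorem}

The second theorem crosses that boundary.

\begin{theorem}\label{thm2}
There is $\alpha_0<5/2$ with the following property. For each $\alpha\in(5/4,5/2)$ there is a number $d_*\in[0,5-2\alpha)$, equal to $0$ if $\alpha\ge\alpha_0$, such that every $u_0\in L^2_\sigma$ admits infinitely many non-Leray--Hopf solutions with, almost surely,
\[
u-z\in L^\gamma_tW^{s,p}_x\qquad\text{for all }(s,\gamma,p)\text{ with }0\le s<2\alpha-1,\ \ \g>d_*/\gamma .
\]
The same statement holds with $d_*/p$ in place of $d_*/\gamma$.
\end{theorem}

These results are complemented by a uniqueness theorem which, unlike the classical ones \cite{FJR}, allows $\gamma<2$ or $p<2$.

\begin{theorem}\label{thm3}
Let $1<\alpha<5/2$ and $s=0$. Suppose that $\g<0$, or that $\g=0$ and $\gamma,p<\infty$. Then two solutions of \eqref{SNS} with paths in $L^\gamma_tL^p_x$ coincide almost surely.
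\end{theorem}

\begin{corollary}\label{cor}
Let $u_0\in L^2_\sigma$, and let $G$ be Hilbert--Schmidt with values in $H^2_\sigma$.
\begin{enumerate}[(i)]
\item If $\alpha\in(5/4,5/2)$, $\alpha\neq2$ and $2\alpha/\gamma+3/p=2\alpha-1$, then solutions are unique in $L^\gamma_tL^p_x$ if and only if $\gamma$ and $p$ are both finite.
\item If $\alpha\in[\alpha_0,5/2)$ and $\gamma,p\in[1,\infty]$, then solutions are unique in $L^\gamma_tL^p_x$ if and only if $2\alpha/\gamma+3/p\le2\alpha-1$ and $(\gamma,p)\ne(\frac{2\alpha}{2\alpha-1},\infty)$.
\end{enumerate}
\end{corollary}

\begin{remark}
(i) The endpoint non-uniqueness is caused by hyper-viscosity: for $\alpha=1$ both $L^2_tL^\infty_x$ and $C_tL^3_x$ are uniqueness classes (see \cite{FLT} and \cite[Theorem 1.3]{CL1}). It appears to be new even for $G=0$. The case $\alpha=2$, $(\gamma,p)=(\infty,1)$ remains undecided.

(ii) In \cite{CZZ} the noise takes values in $H^4_\sigma$, and \eqref{close} holds in $L^{\mathsf r}(\Omega)$ rather than almost surely. The process $z$ used there has an extra damping term. This only adds a fixed stress to \eqref{relaxed} below and does not affect the proof.

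(iii) One expects that $d_*=0$ is admissible for every $\alpha>5/4$. We do not prove this. For $\alpha<\alpha_0$ our gain $d-d_*$ is positive but small and not explicit, and the range $0<\g\le d_*/\max(\gamma,p)$ remains open, apart from the endpoint cases above. The deterministic solutions of \cite{LQZZ} have some space-time Sobolev regularity, so they already reach a neighbourhood of $L^2_{t,x}$. Theorem \ref{thm2} moves the whole boundary of $\mathcal S_1\cup\mathcal S_2$ at which $\g>0$.
\end{remark}

\subsection{Strategy of the proof}
Jets and Mikado flows need a large Reynolds number to overcome the viscosity, which makes them large in critical norms. We use flows of \emph{small} Reynolds number instead. A stress $m\,e\otimes e$ concentrated at scale $r$ generates a Stokes flow $V$ with Reynolds number $\ve\approx mr^{-d}$. Up to a pressure, $V\otimes V$ has integral $\ve m\,e\otimes e$, with a positive sign (Lemma \ref{aniso}). Concentrating a stress therefore reduces the mass that has to be supplied by a fraction $\ve$.

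After about $1/\ve$ repetitions at widely separated scales, a fixed fraction of the stress has disappeared. The gains add up in $\ell^1$. The endpoint norms add up in $\ell^\gamma$ or $\ell^p$ with an exponent larger than one, so their total is small. This proves Theorem \ref{thm1}. For Theorem \ref{thm2} we keep the ratio of consecutive scales bounded. We then obtain an exact solution, singular on a self-similar set of dimension slightly less than $d$, by a bifurcation argument.

Passing a stress from small to large scales through viscously decaying flows is the inverse cascade of \cite{CP,CDP}. The integrated anisotropy of a quadratic stress, acting as a point source at a larger scale, also drives the construction in \cite{HQSZ}. Logarithmic gains from many scales are used in \cite{ZZ}, and sampling a stress at discrete times goes back to \cite{CL1}. For the semilinear heat equation, analogues of our two phenomena are found in \cite{NS,HW}.

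\medskip\noindent{\bf Organization.}
Section \ref{s2} states the main iteration and deduces Theorem \ref{thm1}. The building blocks are constructed in Section \ref{s3}, and the iteration is proved in Section \ref{s4}. Section \ref{s5} proves Theorem \ref{thm2}. Section \ref{s6} proves Theorem \ref{thm3} and Corollary \ref{cor}.

\medskip\noindent{\bf Notations.}
For $y=(t,x)$ put $r\cdot y=(r^{2\alpha}t,rx)$ and $|y|=|t|^{1/2\alpha}+|x|$. A ball $B_\ell(y)$ for this metric has volume comparable to $\ell^Q$, where $Q:=3+2\alpha$. On the torus, time norms are taken over $[0,T]$, and $\|\cdot\|_a$ is the norm of $L^a_{t,x}$. We write $\Delta_k$, $k\ge0$, for the Littlewood--Paley projections of mean-free fields, $\mathbb P$ for the Leray projection, and $\sigma^\circ$ for the trace-free part of a matrix $\sigma$.

\section{Main iteration}\label{s2}

For a symmetric matrix-valued function or measure $\sigma$ vanishing for $t<0$, on $\T^3$ or on $\R^3$, define
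\[
\cL\sigma(t):=-\int_{[0,t]}e^{-(t-t')A}\,\mathbb P\dv\sigma(\mathrm dt').
\]
Then $\cL(f\,\Id)=0$ for scalar $f$, and on the torus $\cL:L^1_{t,x}\to C_tH^{-3}_x$ is bounded. Testing with Fourier modes shows that the equation in Definition \ref{def} is equivalent to
\begin{equation}\label{mild}
u=z+\cL(u\otimes u).
\end{equation}

On $\R^3$, $\cL$ is the space-time convolution with a kernel $\cK$ which vanishes for $t<0$ and is homogeneous of degree $-4$ under $y\mapsto r\cdot y$. On $\T^3$ its kernel is the periodization of $\cK$. By scaling and integration by parts in the Fourier variable, the part of $\cK$ at frequency $\lambda$ satisfies
\begin{equation}\label{ker1}
|\cK^\lambda(y)|\lesssim_N\lambda^4(1+\lambda|y|)^{-N}\qquad\text{for every }N,
\end{equation}
with analogous bounds for derivatives. Summing over dyadic $\lambda$ gives, for $t>0$,
\begin{equation}\label{ker2}
|\cK(y)|+|y||\nabla\cK(y)|+|y|^{2\alpha}|\partial_t\cK(y)|\lesssim|y|^{-4}.
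\end{equation}
By \eqref{ker1} and Young's inequality, for $1\le a\le\gamma$ and $1\le b\le p$,
\begin{equation}\label{young}
\|\Delta_k\cL\sigma\|_{L^\gamma_tL^p_x}\lesssim2^{k(1-2\alpha+2\alpha(\frac1a-\frac1\gamma)+3(\frac1b-\frac1p))}\|\sigma\|_{L^a_tL^b_x}.
\end{equation}
These bounds are uniform for $1\le\alpha\le5/2$. Both of our constructions rest on the following sign.

\begin{lemma}\label{aniso}
Let $f$ be a scalar function or measure on $[0,\infty)\times\R^3$, invariant under permutations and sign changes of $x_1,x_2,x_3$. Let $M=e_3\otimes e_3$ and $U=\cL(fM)$. Whenever $U(t)\in L^2_x$,
\[
\int_{\R^3}(U\otimes U)^\circ(t)\,\mathrm dx=c(t)M^\circ,\qquad \tfrac14\|U(t)\|_{L^2_x}^2\le c(t)\le\|U(t)\|^2_{L^2_x}.
\]
\end{lemma}

\begin{proof}
By symmetry the integral has this form, with $c=\frac12\int(3U_3^2-|U|^2)$. Put $\zeta_i=\xi_i^2/|\xi|^2$. The vector $\widehat U$ is a scalar multiple of $\xi_3(e_3-\xi_3\xi/|\xi|^2)$. Hence $|\widehat U|^2=F\zeta_3(1-\zeta_3)$ and $|\widehat U_3|^2=F\zeta_3(1-\zeta_3)^2$, where $F\ge0$ is invariant under permutations of the $\xi_i$. We average over these permutations and use Plancherel's theorem. With $\pi_2=\sum_{i<j}\zeta_i\zeta_j$ and $\pi_3=\zeta_1\zeta_2\zeta_3$, the lower bound follows from
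\[
\sum_i\zeta_i(1-\zeta_i)\big(1-\tfrac32\zeta_i\big)=\tfrac12\pi_2+\tfrac92\pi_3,\qquad\sum_i\zeta_i(1-\zeta_i)=2\pi_2 .\qedhere
\]
\end{proof}

Until the end of Section \ref{s4}, fix $(s,\gamma,p)$ as in Theorem \ref{thm1} and set
\[
X:=L^\gamma_tB^s_{p,1}\ \text{ if }\gamma<\infty,\qquad X:=C_tB^s_{p,p}\ \text{ if }\gamma=\infty .
\]
In the second case $\g\ge0$ forces $p<2$. So $X\subset L^\gamma_tW^{s,p}_x$ in both cases.

A \emph{relaxed solution} is a progressively measurable pair $(v,R)$, with $R$ symmetric, such that $\|v\|_2$ and $\|R\|_1$ have moments of all orders and
\begin{equation}\label{relaxed}
v=\cL\big((v+z)\otimes(v+z)-R\big).
\end{equation}
No smoothness is required.

\begin{proposition}[Main iteration]\label{main}
There is a constant $C$ such that the following holds. For every relaxed solution $(v,R)$, every $\delta>0$ and every $\mathsf r\geq 1$, there is a relaxed solution $(v+w,R')$ with $\|R'\|_{L^{\mathsf r}(\Omega;L^1_{t,x})}\le\delta$ and, almost surely,
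\[
\|w\|_2^2\le C\|R\|_1+\delta,\qquad\|w\|_X+\|w\|_{L^1_tL^2_x}\le\delta .
\]
\end{proposition}

\subsection{Proof of Theorem \ref{thm1}}
Choose a smooth symmetric $F$ with $\dv F=(\partial_t+A)\widetilde u$, so that $\widetilde u=-\cL F$. Then $v_0=\widetilde u$ and $R_0=(\widetilde u+z)\otimes(\widetilde u+z)+F$ form a relaxed solution. Define $(v_{q+1},R_{q+1})$ from $(v_q,R_q)$ by Proposition \ref{main}, with $\mathsf r=q+1$ and $\delta=c\,\epsilon\,4^{-q}$ for a small constant $c$.

For every $\mathsf r$, the sequence $v_q$ converges in $L^{2\mathsf r}(\Omega;L^2_{t,x})$ and $R_q\to0$ in $L^{\mathsf r}(\Omega;L^1_{t,x})$. Almost surely, $v_q$ also converges in $X\cap L^1_tL^2_x$. Let $v$ be the limit. Passing to the limit in \eqref{relaxed} shows that $u=v+z$ solves \eqref{mild}, and \eqref{close} follows by summation.

The two endpoint spaces satisfy the second alternative in \eqref{range}. Fields $\widetilde u$ at mutual distance larger than $2\epsilon$ in $L^1_tL^2_x$ give different solutions. If $\|\widetilde u\|_{L^1_tL^2_x}$ is large, then $u$ violates the Leray--Hopf bound $\mathbb E\|u(t)\|^2_{L^2_x}\le\|u_0\|^2_{L^2_x}+t\operatorname{Tr}(GG^*)$. \qed

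\section{Building blocks}\label{s3}

Everything in this section is deterministic. We distinguish the \emph{temporal case} $\gamma>p$, where we put $D=2\alpha$, from the \emph{spatial case} $\gamma\le p$, where we put $D=3$. The assumptions on $\alpha$ say that $D>d>0$. In the spatial case $\gamma<\infty$, since $\g\ge0$.

\subsection{Sources and atoms}
In the temporal case, a \emph{source} is a nonzero function $0\le\Phi\in C_c^\infty((0,\infty)\times\T^3)$. In the spatial case, it is a nonzero measure $\Phi=\delta_{t_*}\otimes\phi$ with $t_*>0$ and $0\le\phi\in C^\infty(\T^3)$. We write $|\Phi|$ for its total mass.

For large $n$ put $m=|\Phi|/n$. We choose at most $n$ points $y_i=(t_i,x_i)$ such that $m\sum_i\delta_{y_i}\rightharpoonup\Phi$ as $n\to\infty$ and, for $i\ne j$,
\begin{equation}\label{sep}
|t_i-t_j|\ge c_\Phi n^{-1}\ \text{ (temporal case)},\qquad t_i=t_*,\ \ |x_i-x_j|\ge c_\Phi n^{-1/3}\ \text{ (spatial case)}.
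\end{equation}
To do so, take a grid whose mesh tends to zero slowly, and put $\lfloor\Phi(B)/m\rfloor$ points in each box $B$. Since the density of $\Phi$ is bounded, there is room for \eqref{sep}. If $\Phi$ is supported in $\{t>t_0\}$, then all $t_i>t_0$ for large $n$.

Fix a unit vector $e$ and put $M=e\otimes e$. Let $\varphi\in C_c^\infty(\R^3)$ be a radial probability density. Let $\eta$ be a probability density in $C_c^\infty((0,1))$ in the temporal case, and $\eta=\delta_0$ in the spatial case. A \emph{profile} is either $h_0:=(\eta\otimes\varphi)M$, or a matrix field $h$ on $\R\times\R^3$ which vanishes for $t<0$ and whose $x$-derivatives of all orders $j\geq0$ are bounded and rapidly decaying in $y$. For $r>0$ define, after periodization in $x$,
\[
h^{[r]}(y):=mr^{-Q}\sum_ih\big(r^{-1}\cdot(y-y_i)\big),\qquad\cE h:=\cL\Big(h^{[r]}-\Phi\int h\Big).
\]
We always let $n\to\infty$ with $\mu:=mr^{-d}$ fixed. Thus $r\approx n^{-1/d}\to0$ and $h^{[r]}\rightharpoonup\Phi\int h$.

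In the next lemma $(s',\gamma',p')$ is any triple with $s'\ge0$, and with $\gamma'<\infty$ in the spatial case. We put $\bar p=\gamma'$ in the temporal case, $\bar p=p'$ in the spatial case, and $\theta=\g(s',\gamma',p')-d/\bar p$.

\begin{lemma}\label{atoms}
For each $k$, $\Delta_k\cE h\to0$ in $L^{\gamma'}_tL^{p'}_x$. Moreover, for $\lambda_0\in(0,\infty]$,
\[
\limsup_{n\to\infty}\sum_{2^kr\le\lambda_0}2^{ks'}\|\Delta_k\cE h\|_{L^{\gamma'}_tL^{p'}_x}\le
\begin{cases}0,&\theta>0,\\ C_h|\Phi|^{1/\bar p}\big(\mu\min(\lambda_0,1)^d\big)^{1-1/\bar p},&\theta=0,\ \bar p>1,\end{cases}
\]
where $C_h$ does not depend on $\Phi$, $\mu$ or $\lambda_0$.
\end{lemma}

\begin{proof}
The field $\Delta_k\cE h$ has finitely many Fourier modes. They are bounded, and by weak convergence they tend to zero for each $t$ (except $t=t_*$ in the spatial case). In the temporal case the convergence is uniform in $t$, because the mass of $|h^{[r]}|$ in a time interval $I$ has upper limit $O(|I|)$. This proves the first claim.

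Let $\ell=\max(2^{-k},r)$. We use \eqref{ker1}, and move derivatives onto $h$ when $2^kr>1$. This bounds $2^{ks'}|\Delta_k\cL h^{[r]}|$ by the periodization of
\[
C_h\,(2^k\ell)^{-1}m\,\ell^{-4-s'}\sum_i\Big(1+\frac{|t-t_i|}{\ell^{2\alpha}}\Big)^{-2}\Big(1+\frac{|x-x_i|}\ell\Big)^{-4}.
\]
In the spatial case the time factors coincide. The sum of the space factors has $L^1_x$ norm $\lesssim n\ell^3$ and, by \eqref{sep}, $L^\infty_x$ norm $\lesssim1+C_\Phi n\ell^3$. In the temporal case we first apply the triangle inequality in $L^{p'}_x$. The sum of the time factors has $L^1_t$ norm $\lesssim n\ell^{2\alpha}$ and $L^\infty_t$ norm $\lesssim1+C_\Phi n\ell^{2\alpha}$. By interpolation, in both cases the sum over $i$ has $L^{\gamma'}_tL^{p'}_x$ norm at most
\[
C\ell^{2\alpha/\gamma'+3/p'}\big(n^{1/\bar p}+C_\Phi\,n\,\ell^{D(1-1/\bar p)}\big).
\]
Since $mn=|\Phi|$, we obtain
\[
2^{ks'}\|\Delta_k\cL h^{[r]}\|_{L^{\gamma'}_tL^{p'}_x}\le\frac{\ell^\theta}{2^k\ell}\Big[C_h|\Phi|^{1/\bar p}\big(\mu(r/\ell)^d\big)^{1-1/\bar p}+C_{h,\Phi}\,\ell^{(D-d)(1-1/\bar p)}\Big].
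\]
Sum this over $k>k_0$. The second term contributes $o(1)$ as $n\to\infty$ and then $k_0\to\infty$. So does the first if $\theta>0$. If $\theta=0$, the first term is a geometric series giving the stated bound. The modes $k>k_0$ of $\cL(\Phi\int h)$ are negligible because $\Phi$ is smooth in $x$. The modes $k\le k_0$ are handled by the first claim.
\end{proof}

In both cases $(0,2,2)$ has $\theta=0$ and $\bar p=2$, while $(0,1,2)$ has $\theta>0$.

\subsection{One generation}
By \eqref{ker1}, $|\cL h_0|\lesssim(1+|y|)^{-4}$ on $\R\times\R^3$. As $Q<8$, this field is square integrable. Let $P_{>\lambda}$ be a smooth radial projection onto frequencies $\gtrsim\lambda$, and for large $K$ put $\Theta:=P_{>1/K}\cL h_0$. By Lemma \ref{aniso} and a rotation,
\[
\iint(\Theta\otimes\Theta)^\circ=c_KM^\circ,\qquad c_K\approx1\ \text{ uniformly in large }K .
\]
Moreover $h_1:=c_K^{-1}\Theta\otimes\Theta$ is a profile. Given $\ve\in(0,1)$, fix $\mu=\ve/c_K$ and define
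\begin{equation}\label{gen}
\Phi'M:=h_0^{[r]},\qquad\Xi:=\ve h_1^{[r]},\qquad V:=\cL\big((\Phi'-\Phi)M\big),\qquad Y:=\cL(\Xi-\ve\Phi M).
\end{equation}
Then $\Phi'$ is a source with $|\Phi'|\le|\Phi|$, and $V=\cE h_0$, $Y=\ve\,\cE h_1$. For each $n$, the fields $V$ and $Y$ are bounded together with all their $x$-derivatives. In the temporal case they are also continuous in time.

\begin{lemma}\label{step}
As $n\to\infty$, $V$ and $Y$ tend to zero in $L^1_tL^2_x$, and
\[
\limsup\|V\|_2^2\le C\ve|\Phi|,\qquad\limsup\|Y\|_2^2\le C_K\ve^3|\Phi|,\qquad\limsup\|V\otimes V-\Xi\|_1\le CK^{-d/2}\ve|\Phi|.
\]
Under the first alternative in \eqref{range}, $V,Y\to0$ in $X$. Under the second, with $\bar p=\max(\gamma,p)$,
\begin{equation}\label{Xb}
\limsup\big(\|V\|_X+\|Y\|_X\big)\le C_K|\Phi|^{1/\bar p}\ve^{1-1/\bar p},
\end{equation}
and if $\gamma<\infty$ then also $V,Y\to0$ in $L^1_tB^s_{p,1}$. The constants do not depend on $\Phi$ or $\ve$.
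\end{lemma}

\begin{proof}
All claims except the one about $V\otimes V-\Xi$ follow from Lemma \ref{atoms}. For the last claim, note that $\gamma>1$ and that replacing $\gamma$ by $1$ increases $\theta$.

Let $V_K:=P_{>1/(Kr)}\cL(\Phi'M)$. This is the periodization of $mr^{-4}\sum_i\Theta(r^{-1}\cdot(y-y_i))$. Lemma \ref{atoms} with $\lambda_0\approx1/K$ and the smoothness of $\Phi$ in $x$ give $\limsup\|V-V_K\|_2^2\lesssim K^{-d}\ve|\Phi|$.

Since $m^2r^{-8}=\mu mr^{-Q}$, the diagonal terms of $V_K\otimes V_K$ add up to $\Xi$. By \eqref{sep}, the centres and their periodic images are at mutual distance $\gtrsim_\Phi n^{-1/D}$, which is much larger than $r\approx n^{-1/d}$. As $\Theta$ decays rapidly, the off-diagonal terms have total $L^1_{t,x}$ norm $\mu|\Phi|\,o(1)$. The Cauchy--Schwarz inequality concludes the proof.
\end{proof}

\section{Velocity perturbations and Reynolds stresses}\label{s4}

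\subsection{Removal of one source}

\begin{proposition}\label{block}
Let $\Phi$ be a source supported in $\{t>t_0\}$, let $M=e\otimes e$ and $\delta>0$. There are fields $w_a$ and symmetric stresses $E_a$, bounded and Borel in $(a,t,x)\in[0,1]\times[0,T]\times\T^3$ and vanishing for $t\le t_0$, such that
\begin{gather*}
w_a=\cL(w_a\otimes w_a-a\Phi M+E_a),\\
\|E_a\|_1+\|w_a\|_X+\|w_a\|_{L^1_tL^2_x}\le\delta,\qquad\|w_a\|_2^2\le Ca|\Phi|+\delta .
\end{gather*}
The constant $C$ does not depend on $\Phi$ or $\delta$.
\end{proposition}

\begin{proof}
We choose the parameters in the order $K,\ve,J,n_1,\dots,n_J$, independently of $a$. Put $\Phi_0=\Phi$. Let $\Phi_j,\Xi_j,V_j,Y_j$ be given by \eqref{gen}, applied to $\Phi_{j-1}$ with $n=n_j$. Define $a_0=a$ and $a_j\ge0$ by
\[
a_j+\ve a_j^2=a_{j-1}.
\]
If $a>0$, then $a_j^{-1}-a_{j-1}^{-1}=\ve/(1+\ve a_j)\ge\ve/2$. Hence
\begin{equation}\label{aj}
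a_j\le(1+\ve j/2)^{-1},\qquad\sum_{j\ge1}\ve a_j^2\le a,\qquad\sum_{j\ge1}a_j^{\beta}\le\frac2{(\beta-1)\ve}\quad(\beta>1).
\end{equation}
Set $w_j:=a_jV_j+a_j^2Y_j=\cL(a_j\Phi_jM+a_j^2\Xi_j-a_{j-1}\Phi_{j-1}M)$ and $w:=\sum_{j=1}^Jw_j$. The sum telescopes:
\[
w=\cL(w\otimes w-a\Phi M+E),\qquad E:=a_J\Phi_JM+\sum_j(a_j^2\Xi_j-w_j\otimes w_j)-\sum_{i\ne j}w_i\otimes w_j .
\]

\smallskip\noindent{\bf Energy and stress.}
Take $\ve$ so small that $C_K\ve\le1$. By Lemma \ref{step}, for large $n_j$,
\[
\|w_j\|_2^2\le C\ve a_j^2|\Phi|,\qquad\|a_j^2\Xi_j-w_j\otimes w_j\|_1\le\ve a_j^2|\Phi|\,(CK^{-d/2}+C_K\ve).
\]
When $n_j$ is chosen, the earlier $w_i$ are bounded uniformly in $a$, while $w_j\to0$ in $L^1_tL^2_x$. So $\|w\|_{L^1_tL^2_x}$ and the cross terms can be made as small as we wish. By \eqref{aj} we obtain the bound on $\|w\|_2$, and the total mass of $E$ is at most
\[
|\Phi|\big((1+\ve J/2)^{-1}+CK^{-d/2}+C_K\ve\big)+o(1).
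\]
This is small if $K$ is large, then $\ve$ is small, and then $J$ is large.

\smallskip\noindent{\bf The norm in $X$.}
Under the first alternative in \eqref{range} it suffices to take each $n_j$ large. Assume the second, and put $\beta=\gamma$ if $\gamma<\infty$ and $\beta=p$ if $\gamma=\infty$. Let $F=\sum_{i<j}w_i$. We claim that, uniformly in $a$,
\begin{equation}\label{BLineq}
\|F+w_j\|_X^\beta\le\|F\|_X^\beta+\|w_j\|_X^\beta+o(1)\qquad\text{as }n_j\to\infty .
\end{equation}
This is a splitting of Brezis--Lieb type \cite{BL}. If $\gamma<\infty$, put $f(t)=\|F(t)\|_{B^s_{p,1}}$ and $g(t)=\|w_j(t)\|_{B^s_{p,1}}$. Then $f$ is bounded, while $g$ is bounded in $L^\gamma_t$ and tends to zero in $L^1_t$. So \eqref{BLineq} follows from $(f+g)^\gamma\le f^\gamma+g^\gamma+C(f^{\gamma-1}g+fg^{\gamma-1})$. If $\gamma=\infty$, split the sum over $k$ defining the $B^s_{p,p}$ norm at a large $k_0$. Uniformly in $t$, the part $k>k_0$ of $F$ is small and the part $k\le k_0$ of $w_j$ tends to zero. This proves the claim.

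From \eqref{Xb}, \eqref{aj} and \eqref{BLineq},
\[
\|w\|_X^\beta\le C_{K,\Phi}\,\ve^{\beta(1-1/\bar p)-1}+o(1).
\]
The exponent of $\ve$ is positive. In the spatial case it equals $\gamma(1-1/p)-1>0$. In the temporal case it equals $\gamma-2$ if $\gamma<\infty$, where $2/\gamma<1/\gamma+1/p<1$, and it equals $p-1>0$ if $\gamma=\infty$. So $\|w\|_X$ is small for small $\ve$.

\smallskip
In the spatial case the term $a_J\Phi_JM$ is still a measure in time. We replace $\Phi_J$ there by a forward mollification $\Phi_J^\tau$ in time, and add $a_J\cL((\Phi_J^\tau-\Phi_J)M)$ to $w$. This field is bounded with all its $x$-derivatives uniformly in $\tau$, and these derivatives tend to zero uniformly in $x$ for each $t\ne t_*$. As $\gamma<\infty$, all the estimates persist for small $\tau$.
\end{proof}

\subsection{Proof of Proposition \ref{main}}
Write $u=v+z$.

\smallskip\noindent{\bf Decomposition of the stress.}
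Let $\mathfrak D$ consist of the nine vectors $e_i$ and $(e_i\pm e_j)/\sqrt2$, $i<j$. The matrices $e\otimes e$, $e\in\mathfrak D$, span the symmetric matrices. Each $e\in\mathfrak D$ belongs to an orthonormal basis $e,e',e''$ in $\mathfrak D$, and $-e\otimes e=e'\otimes e'+e''\otimes e''-\Id$. Hence, modulo multiples of $\Id$,
\[
-R=\sum_{e\in\mathfrak D}f_e\,e\otimes e,\qquad0\le f_e\le C|R|,
\]
with $f_e$ progressively measurable.

Truncate $f_e$ at a large height, and partition $[0,T]\times\T^3$ into small congruent boxes. On each box, replace $f_e$ by its average over the preceding box in time (zero if there is none). Then replace the indicator function of each box by a smooth minorant compactly supported in its interior. These operations do not increase the $L^1_{t,x}$ norm, and they converge in $L^{\mathsf r}(\Omega;L^1_{t,x})$ by dominated convergence. We obtain, modulo multiples of $\Id$, a finite sum
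\[
R=-\sum_i\xi_i\Phi_iM_i+R^{\rm rem},\qquad\sum_i\xi_i|\Phi_i|\le C\|R\|_1,\qquad\|R^{\rm rem}\|_{L^{\mathsf r}(\Omega;L^1_{t,x})}\le\delta/3 .
\]
Here $\Phi_i\ge0$ is smooth, deterministic and supported in $\{t>t_i\}$, the coefficient $\xi_i\in[0,1]$ is $\mathcal F_{t_i}$-measurable, and $M_i=e\otimes e$ for some $e\in\mathfrak D$.

\smallskip\noindent{\bf Velocity perturbation.}
Let $\delta'\in(0,1)$. In the temporal case the $\Phi_i$ are sources, and we put $w^{(0)}=0$. In the spatial case we replace $\Phi_i$ by its Riemann sum $\widehat\Phi_i=\tau\sum_l\delta_{l\tau}\otimes\Phi_i(l\tau)$, a finite sum of sources, and put
\[
w^{(0)}:=\sum_i\xi_i\,\cL\big((\widehat\Phi_i-\Phi_i)M_i\big).
\]
For a small deterministic $\tau$ we have $|\widehat\Phi_i|\le2|\Phi_i|$ and $\|w^{(0)}\|_X+\|w^{(0)}\|_\infty\le\delta'$.

List all the sources obtained, and apply Proposition \ref{block} to the $l$-th one with tolerance $\delta_l\le2^{-l}\delta'$. Evaluate the result at $a=\xi_i$, the coefficient of that source, and call it $w^{(l)}$. It vanishes for $t\le t_i$, so it is progressively measurable. The fields $w^{(0)},\dots,w^{(l-1)}$ have a deterministic bound in $L^\infty_{t,x}$. We take $\delta_l$ so small that their products with $w^{(l)}$ have total $L^1_{t,x}$ norm at most $2^{-l}\delta'$. Then $w:=\sum_{l\ge0}w^{(l)}$ satisfies
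\begin{gather*}
w=\cL\Big(w\otimes w-\sum_i\xi_i\Phi_iM_i+E\Big),\\
\|E\|_1+\|w\|_X+\|w\|_{L^1_tL^2_x}\lesssim\delta',\qquad\|w\|_2^2\lesssim\sum_i\xi_i|\Phi_i|+\delta'.
\end{gather*}
In particular $\|w\|_2\le K_*$, where $K_*$ is deterministic and independent of $\delta'$.

\smallskip\noindent{\bf New Reynolds stress.}
The pair $(v+w,R')$ solves \eqref{relaxed} with
\[
R':=R^{\rm rem}-E+u\otimes w+w\otimes u .
\]
For any $H>0$ we have $\|u\otimes w\|_1\le CH\delta'+K_*\|u\mathbf 1_{|u|>H}\|_2$. By dominated convergence, the last term is small in $L^{\mathsf r}(\Omega)$ for large $H$. Choosing $H$ first and then $\delta'$ gives all the required bounds. \qed

\section{Self-similar cascades}\label{s5}

In this section $5/4<\alpha<5/2$ and $M=e_3\otimes e_3$. We first work on $\R\times\R^3$.

\subsection{The singular set}
We use $K$ similarities $\psi_i(y)=y_i+\Lambda^{-1}\cdot y$, with $y_1=0$, in one of three configurations:
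\begin{enumerate}
\item[(T)] $K=2$, $y_2=(1,0)$, and $\Lambda^{d'}=K$;
\item[(S)] $K=27$, $\{y_i\}=\{0\}\times\{-1,0,1\}^3$, and $\Lambda^{d'}=K$;
\item[(P)] $K=1$, $\Lambda=2$, and $d'=0$.
\end{enumerate}
The small parameter is $\kappa:=d-d'>0$. In (T) and (S), $\alpha$ is fixed and $d'\uparrow d$. In (P), $\kappa=5-2\alpha$ and $\alpha\uparrow5/2$. \emph{Implicit constants are uniform as $\kappa\to0$.}

Since $d<2\alpha$ and $d<3$, the number $\Lambda^{2\alpha}$ stays above $2$ in (T), and $\Lambda$ stays above $3$ in (S), with a uniform margin. Hence there is a fixed open box $\cO=I\times(-h,h)^3\ni0$, $h<\pi$, such that the sets $\psi_i(\overline\cO)$ are uniformly separated from each other and from $\partial\cO$. In (S) and (P) we take $I=(-1,1)$. Let $\mathcal C\subset\cO$ be the attractor of the $\psi_i$, and put
\[
\Sigma:=\bigcup_{k\ge0}\Lambda^k\cdot\mathcal C,\qquad\rho(y):=\operatorname{dist}(y,\Sigma).
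\]

A \emph{node} is a set $\cO_w=\psi_w(\cO)$, where $\psi_w(y)=y_w+r_w\cdot y$ is a map of the form $\Lambda^k\cdot\psi_{i_1}\circ\dots\circ\psi_{i_n}$ with $k,n\ge0$. We call $r_w$ its size. Its \emph{shell} is $\cO_w$ minus its $K$ children $\psi_w\psi_i(\cO)$. The shells tile the complement of $\Sigma$, and $\rho\approx r_w$ on the shell of $w$. A ball of radius $\ell$ meets $O((\ell/r)^{d'})$ nodes of size $r\le\ell$. Summing over shells gives
\begin{equation}\label{rhoint}
\int_{B_\ell(y)}\rho^{-B}\lesssim\frac{\ell^Q(\rho(y)+\ell)^{-B}}{Q-d'-B},\qquad0\le B<Q-d'.
\end{equation}
For $B=4\alpha-2$ the denominator equals $\kappa$. Together with \eqref{ker2}, this shows that $|\sigma|\le\rho^{2-4\alpha}$ implies
\begin{equation}\label{cut}
|\cL\sigma|\lesssim\kappa^{-1}\rho^{1-2\alpha},\qquad|\cL(\mathbf 1_{\cO^c}\sigma)|\lesssim\kappa^{-1}\ \text{ on }\cO,\qquad|\cL(\mathbf 1_\cO\sigma)|\lesssim\kappa^{-1}|y|^{-4}\ \text{ on }\cO^c .
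\end{equation}
For the last two bounds we use that $\rho\gtrsim1$ near $\partial\cO$.

\subsection{The linear estimate}
Put $\lambda=2\alpha-1$ for vector fields and $\lambda=4\alpha-2$ for stresses. Define $T_wF:=r_w^\lambda F\circ\psi_w$, so that $T_w\cL=\cL T_w$, and
\[
\|F\|:=\|\rho^\lambda F\|_{L^\infty}+\sup_w\|\rho^{\lambda-1}(T_wF-F)\|_{L^\infty(\cO)}.
\]
Let $\mathcal Y$ (vector fields) and $\mathcal Z$ (symmetric trace-free stresses) be the Banach spaces of all $F$ with $\|F\|<\infty$ such that:
\begin{itemize}
\item $F$ vanishes for $t<0$;
\item $F$ is discretely self-similar, that is, $F(y)=\Lambda^\lambda F(\Lambda\cdot y)$;
\item $F$ is equivariant under the reflections $x_i\mapsto-x_i$ and under $x_1\leftrightarrow x_2$.
\end{itemize}
The symmetrized trace-free product is bounded from $\mathcal Y\times\mathcal Y$ to $\mathcal Z$. By symmetry and \eqref{rhoint}, for $\sigma\in\mathcal Z$,
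\[
\int_\cO\sigma=\fm(\sigma)M^\circ,\qquad|\fm(\sigma)|\lesssim\kappa^{-1}\|\sigma\|.
\]
The next lemma says that this single number is responsible for the loss $\kappa^{-1}$ in \eqref{cut}.

\begin{lemma}\label{lin}
For $\sigma\in\mathcal Z$ we have $\cL\sigma\in\mathcal Y$ and $\|\cL\sigma\|\lesssim\|\sigma\|+|\fm(\sigma)|$.
\end{lemma}

\begin{proof}
The three structural conditions are preserved by $\cL$. Assume $\|\sigma\|+|\fm(\sigma)|\le1$. By \eqref{rhoint} with $B=4\alpha-3$, every node satisfies
\begin{equation}\label{nodemass}
\Big|\int_{\cO_w}\sigma\Big|=r_w^d\Big|\int_\cO T_w\sigma\Big|\lesssim r_w^d .
\end{equation}
Let $\chi$ be supported in a ball $\mathcal B$ of radius $\ell$, bounded by $1$, and $\ell^{-1}$-Lipschitz for the metric $|y|$. We claim that for every $t_*$,
\begin{equation}\label{morrey}
\Big|\int_{\{t<t_*\}}\chi\sigma\Big|\lesssim\ell^d .
\end{equation}
For a node with $r_w\le\ell$, telescoping over the nodes $w'$ contained in it gives
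\[
\int_{\cO_w}\chi\sigma=\chi(y_w)\int_{\cO_w}\sigma+\sum_{w'}\Big[\int_{\text{shell of }w'}(\chi-\chi(y_{w'}))\sigma+\sum_{w''\text{ child of }w'}\big(\chi(y_{w''})-\chi(y_{w'})\big)\int_{\cO_{w''}}\sigma\Big].
\]
By \eqref{nodemass}, each bracket is $O(r_{w'}^{d+1}/\ell)$. Since $K\Lambda^{-d-1}\le\Lambda^{-1}$, we get $|\int_{\cO_w}\chi\sigma|\lesssim r_w^d$.

Now cover $\mathcal B\cap\{0<t<t_*\}$ by three families of sets: the maximal nodes of size $\le\ell$ contained in $\{t<t_*\}$; the shells of the nodes of size $\le\ell$ cut by $\{t=t_*\}$; and the shells of size $>\ell$. On the last family $\rho\gtrsim\ell$, so it contributes $O(\ell^d)$. In (T) at most one node of each size is cut, so the first two families contribute $\lesssim\sum_{r\le\ell}r^d\lesssim\ell^d$.

In (S) and (P) all nodes are centred at time $0$. Put $r_*=t_*^{1/2\alpha}$. The maximal nodes have a common size $r\approx\min(r_*,\ell)$ and contribute $\lesssim(\ell/r)^{d'}r^d\le\ell^d$. The cut shells of size $r\in(r_*,\ell]$ contribute $\lesssim(\ell/r)^{d'}r^d(r_*/r)^{2\alpha}$, and the sum of these is $O(\ell^d)$. This proves \eqref{morrey}.

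Write $\cK=\sum_\ell\cK_\ell$, using a smooth dyadic partition of unity subordinate to $|y|\approx\ell$. By \eqref{ker2} and \eqref{morrey}, $|\cK_\ell*\sigma|\lesssim\ell^{d-4}=\ell^{1-2\alpha}$. For $\ell\ll\rho(y)$ we also have $|\cK_\ell*\sigma(y)|\lesssim\ell^{2\alpha-1}\rho(y)^{2-4\alpha}$. Summation gives $|\cL\sigma|\lesssim\rho^{1-2\alpha}$.

It remains to bound $T_w\cL\sigma-\cL\sigma=\cL\sigma'$ on $\cO$, where $\sigma'=T_w\sigma-\sigma$. Where $\rho\gtrsim1$, the bound just proved suffices. At the other points of $\cO$, a ball of some fixed radius $c$ is contained in $\cO$, and there $|\sigma'|\le\rho^{3-4\alpha}$. So \eqref{rhoint} gives $|\cK_\ell*\sigma'|\lesssim\ell^{2\alpha-1}(\rho+\ell)^{3-4\alpha}$ for $\ell\ll c$. For $\ell\gtrsim c$, \eqref{morrey} and scaling give $|\cK_\ell*\sigma'|\lesssim\ell^{1-2\alpha}$. Since $\alpha>1$, the sum is $O(\rho^{2-2\alpha})$.
\end{proof}

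\subsection{A solution starting from rest}
Fix a nonzero smooth $f_0\ge0$, supported in the shell of $\cO$ and in $\{t>0\}$, and invariant under permutations and sign changes of $x$. Put
\[
\sigma_0:=\sum_wr_w^{2-4\alpha}(f_0\circ\psi_w^{-1})\,M^\circ,\qquad V_0:=\frac{\cL\sigma_0}{\fm(\sigma_0)},\qquad\mathcal N\sigma:=\cL\Big(\sigma-\frac{\fm(\sigma)}{\fm(\sigma_0)}\sigma_0\Big).
\]
Then $T_w\sigma_0=\sigma_0$ on $\cO$, $\|\sigma_0\|\approx1$ and $\fm(\sigma_0)\approx\sum_{k\ge0}\Lambda^{-\kappa k}\approx\kappa^{-1}$. By Lemma \ref{lin},
\begin{equation}\label{split}
\cL\sigma=\fm(\sigma)V_0+\mathcal N\sigma,\qquad\|V_0\|\lesssim1,\qquad\|\mathcal N\sigma\|\lesssim\|\sigma\|.
\end{equation}
The quadratic form $\fq(V):=\kappa\,\fm((V\otimes V)^\circ)$ is bounded on $\mathcal Y$, uniformly in $\kappa$.

\begin{lemma}\label{nondeg}
For small $\kappa$ we have $\fq(V_0)\gtrsim1$.
\end{lemma}

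\begin{proof}
Let $V_1=\cL(\mathbf 1_\cO\sigma_0)/\fm(\sigma_0)$. By \eqref{cut}, $V_0-V_1=O(1)$ on $\cO$ and $V_1=O(|y|^{-4})$ off $\cO$. Hence $\int_\cO V_0\otimes V_0=\int_{I\times\R^3}V_1\otimes V_1+O(1)$. Lemma \ref{aniso} applies to $V_1$ and yields
\[
\fq(V_0)\ge\frac\kappa4\int_\cO|V_0|^2-O(\kappa).
\]
Take a divergence-free $\Psi\in C_c^\infty(\cO)$ equal to $M^\circ x$ on the children of $\cO$. For every node $w$,
\[
\int T_wV_0\cdot(-\partial_t+A)\Psi=\frac1{\fm(\sigma_0)}\int\sigma_0:\nabla\Psi=\frac23+O(\kappa).
\]
The field $(-\partial_t+A)\Psi$ is supported in a bounded time interval and is $O((1+|x|)^{-3-2\alpha})$. Also $|T_wV_0|\lesssim\rho_w^{1-2\alpha}$, where $\rho_w=r_w^{-1}\rho\circ\psi_w$. So for a small fixed $\delta$, the regions $\{\rho_w<\delta\}$ and $\{|y|>1/\delta\}$ contribute at most $1/3$, as one sees by summing over shells. The Cauchy--Schwarz inequality on the remaining region gives
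\[
\int_{D_w}|V_0|^2\gtrsim r_w^d,\qquad D_w:=\{|y-y_w|\le r_w/\delta,\ \rho\ge\delta r_w\}.
\]
The sets $D_w$ have bounded overlap. They lie in $\cO$ when $\cO_w\subset\cO$ and $r_w\le\Lambda^{-k_0}$, for a fixed $k_0$. Therefore $\int_\cO|V_0|^2\gtrsim\sum_{k\ge k_0}K^k\Lambda^{-kd}\gtrsim\kappa^{-1}$.
\end{proof}

\begin{proposition}\label{cascade}
For small $\kappa$ there is $U\in\mathcal Y\setminus\{0\}$ with $U=\cL(U\otimes U)$ and $|U|\lesssim\kappa\rho^{1-2\alpha}$.
\end{proposition}

\begin{proof}
By Lemma \ref{nondeg}, $\fq\gtrsim1$ on a ball of fixed radius around $V_0$ in $\mathcal Y$. On this ball, the map
\[
V\mapsto V_0+\kappa\,\fq(V)^{-1}\mathcal N\big((V\otimes V)^\circ\big)
\]
is a contraction into the ball when $\kappa$ is small. Let $V$ be its fixed point and put $U=\kappa V/\fq(V)$. Then $\fm((U\otimes U)^\circ)=\kappa/\fq(V)\ne0$, and \eqref{split} gives $\cL(U\otimes U)=U$.
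\end{proof}

\subsection{Proof of Theorem \ref{thm2}}
We now work on the torus, and $\rho$ denotes $\min(1,\operatorname{dist}(\cdot,\mathcal C))$. Let $\sigma_*=\mathbf 1_\cO\,U\otimes U$, viewed on $\T^3$, and let $U^\sharp=\cL\sigma_*$. Summing \eqref{cut} over periodic images gives $U^\sharp=\mathbf 1_\cO U+O(\kappa)$. Thus
\begin{equation}\label{sharp}
|U^\sharp|\lesssim\kappa\rho^{1-2\alpha},\qquad|U^\sharp\otimes U^\sharp-\sigma_*|\lesssim\kappa^2\rho^{1-2\alpha}.
\end{equation}

\smallskip\noindent{\bf A stopping time.}
Let $u^0$ be the Leray--Hopf solution with datum $u_0$. By interpolation, its paths belong to $L^a_{t,x}$ with $a=2Q/3$. The process $\mathsf M(t)=t+\int_0^t\|u^0\|^a_{L^a_x}$ is adapted, strictly increasing and absolutely continuous. It therefore maps the null set of times $\mathcal C_t:=\{t:(t,x)\in\mathcal C\text{ for some }x\}$ to a null set. By Fubini's theorem there is a deterministic $c\in(0,\min(T,\kappa^a))$ such that the stopping time $S=\mathsf M^{-1}(c)>0$ lies outside $\mathcal C_t$ almost surely. Moreover $\|u^0\mathbf 1_{t\le S}\|_a\le\kappa$.

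\smallskip\noindent{\bf The corrector.}
On $[0,S]$ we look for $u=u^0+U^\sharp+b$. Then \eqref{mild} becomes
\begin{equation}\label{beq}
b=\cL\big((u^0+U^\sharp+b)\otimes(u^0+U^\sharp+b)-u^0\otimes u^0-\sigma_*\big).
\end{equation}
If $B_1<Q$, $B_2<Q-d'$ and $B_1+B_2>Q$, then \eqref{rhoint} and a dyadic decomposition give
\[
\int|y-y'|^{-B_1}\rho(y')^{-B_2}\,\mathrm dy'\lesssim\rho(y)^{Q-B_1-B_2}.
\]
Apply this with $(B_1,B_2)=(4,2\alpha+\frac12)$ and, after H\"older's inequality, with $(B_1,B_2)=(4a',(2\alpha-1)a')$, where $a'$ is the conjugate exponent of $a$. Both pairs are admissible, with uniform margins, because $\alpha>5/4$. We obtain
\[
|\cK|*\big(\rho^{1-2\alpha}\rho^{-3/2}\big)\lesssim\rho^{-3/2},\qquad|\cK|*\big(\rho^{1-2\alpha}|u^0|\mathbf 1_{t\le S}\big)\lesssim\kappa\rho^{-3/2}.
\]
Note that $1\le\rho^{-3/2}\le\rho^{1-2\alpha}$. By \eqref{sharp}, on the set $\{|b|\le\kappa\rho^{-3/2}\}$ the right side of \eqref{beq} is $O(\kappa^2\rho^{-3/2})$, and it has Lipschitz constant $O(\kappa)$ for the norm $\|\rho^{3/2}b\|_\infty$. For small $\kappa$, Picard iteration gives a progressively measurable solution $b$.

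Since $S\notin\mathcal C_t$, the fields $U^\sharp(S)$ and $b(S)$ are bounded, so $u(S)\in L^2_\sigma$. On $[S,T]$ let $u$ be the Leray--Hopf solution with this datum. As $\rho^{1-2\alpha}\in L^2_{t,x}$, we have constructed a solution in the sense of Definition \ref{def}.

\smallskip\noindent{\bf Regularity.}
Write $u\otimes u=\sigma_1+\sigma_2$, where $|\sigma_1|\lesssim\rho^{2-4\alpha}$ and $|\sigma_2|\lesssim|u^0|^2+|u|^2\mathbf 1_{t>S}$. Constants may now depend on $\kappa$ and on the path. Let $\bar p=p$ in (S) and $\bar p=\gamma$ otherwise, and suppose that $0\le s<2\alpha-1$ and $\g>d'/\bar p$.

By \eqref{ker1} and \eqref{rhoint}, $|\Delta_k\cL\sigma_1|\lesssim2^{k(1-2\alpha)}(\rho+2^{-k})^{2-4\alpha}$. The indicator function of $\{\rho\le r\}$ has $L^\gamma_tL^p_x$ norm $\lesssim r^{2\alpha/\gamma+3/p-d'/\bar p}$. Summing over dyadic $r\in[2^{-k},1]$ gives
\[
2^{ks}\|\Delta_k\cL\sigma_1\|_{L^\gamma_tL^p_x}\lesssim(k+1)\big(2^{-k(\g-d'/\bar p)}+2^{-k(2\alpha-1-s)}\big).
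\]

By the Gagliardo--Nirenberg inequality, $\sigma_2\in L^{a_1}_tL^{b_1}_x$ whenever $a_1,b_1\ge1$ and $2\alpha/a_1+3/b_1>3$. If $(\gamma,p)$ satisfies this inequality, use \eqref{young} with $(a_1,b_1)=(\gamma,p)$. Otherwise use it with $a_1\le\gamma$, $b_1\le p$ and $2\alpha/a_1+3/b_1=3+\delta$, for a small $\delta>0$. We find that $2^{ks}\|\Delta_k\cL\sigma_2\|_{L^\gamma_tL^p_x}$ is $O(2^{-k(2\alpha-1-s)})$ or $O(2^{-k(\g+4\alpha-5-\delta)})$, respectively.

All these bounds are summable in $k$. Hence $u-z=\cL(u\otimes u)\in L^\gamma_tB^s_{p,1}\subset L^\gamma_tW^{s,p}_x$.

\smallskip\noindent{\bf Conclusion.}
On $[0,S]$ we have $u-u^0=\mathbf 1_\cO U+O(\rho^{-3/2})$. The field $U$ is nonzero and discretely self-similar of degree $1-2\alpha<-3/2$. So $u-u^0$ is almost surely unbounded near $(0,0)$, while it is locally bounded off $\mathcal C$. In particular $u$ is not the Leray--Hopf solution. Translate the construction to centres $x^{(1)},x^{(2)},\dots$, each chosen outside the spatial projections of the earlier translates of $\mathcal C$, which are null sets. This gives infinitely many distinct solutions.

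Configuration (P) applies for all $\alpha\in[\alpha_0,5/2)$, with $\alpha_0$ close to $5/2$, and gives $d_*=0$. For the other values of $\alpha$, use (T) and (S) with a common small $\kappa$, and put $d_*=d-\kappa$. \qed

\section{Uniqueness}\label{s6}

\subsection{Proof of Theorem \ref{thm3}}
We argue pathwise. Let $w=u_1-u_2$ be the difference of two solutions. Then $w=\cL\sigma$ with $\sigma=u_1\otimes w+w\otimes u_2\in L^1_{t,x}$, where we use the same formula for $\cL$ on non-symmetric matrices. By \eqref{ker2}, the kernel of $\cL$ at time $t$ has $L^{p'}_x$ norm $\lesssim t^{-\vartheta}$, where $\vartheta=\frac{1+3/p}{2\alpha}=1-\frac1\gamma+\frac\g{2\alpha}$. Therefore
\begin{equation}\label{volterra}
\|\sigma(t)\|_{L^1_x}\lesssim\big(\|u_1(t)\|_{L^p_x}+\|u_2(t)\|_{L^p_x}\big)\int_0^t(t-t')^{-\vartheta}\|\sigma(t')\|_{L^1_x}\,\mathrm dt'.
\end{equation}
If $\g<0$, then $t^{-\vartheta}\in L^{\gamma'}(0,T)$ and $\gamma>1$. By the inequalities of H\"older and Young, $\sigma=0$ on a short interval, and by iteration on $[0,T]$.

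Let $\g=0$ and $\gamma,p<\infty$. Then $\gamma>1$. We first improve the time integrability of $\sigma$. For $\beta$ slightly larger than $1/2$, define $a,b\in(1,\infty)$ by
\[
\frac12=\frac\beta\gamma+\frac{1-\beta}a=\frac\beta{2p}+\frac{1-\beta}b .
\]
Bernstein's inequality gives $\|\Delta_kw\|_{L^\gamma_tL^{2p}_x}\lesssim2^{3k/(2p)}$, and \eqref{young} gives $\|\Delta_kw\|_{L^a_tL^b_x}\lesssim2^{k(4-2\alpha/a-3/b)}$. Interpolating and using $\g=0$, we get
\[
\|\Delta_kw\|_2\lesssim2^{-kd(\beta-1/2)}.
\]
Also $\|\Delta_kw\|_{L^\infty_tL^2_x}\lesssim2^{5k/2}$ by \eqref{young}. Since $d>0$, it follows that $w\in L^{2+\delta}_tL^2_x$ for some $\delta>0$. Hence $\sigma\in L^{a_1}_tL^1_x$ for some $a_1\in(1,\gamma)$.

The Hardy--Littlewood--Sobolev inequality now applies to \eqref{volterra} and yields
\[
\|\sigma\|_{L^{a_1}(0,\tau;L^1_x)}\lesssim\big(\|u_1\|_{L^\gamma(0,\tau;L^p_x)}+\|u_2\|_{L^\gamma(0,\tau;L^p_x)}\big)\|\sigma\|_{L^{a_1}(0,\tau;L^1_x)}.
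\]
As $\gamma<\infty$, the factor in brackets is uniformly small on short intervals. We conclude again that $\sigma=0$, and so $w=0$. \qed

\subsection{Proof of Corollary \ref{cor}}
The stochastic convolution has paths in $C_tH^2_x\subset L^\infty_{t,x}$. For $p\ge2$ we have $\|e^{-tA}u_0\|_{L^p_x}\lesssim t^{-(3/2-3/p)/2\alpha}$, and for $p\le2$ this norm is bounded. Since $2\alpha-1>3/2$, it follows that $z\in L^\gamma_tL^p_x$ whenever $\g(0,\gamma,p)\ge0$.

The uniqueness statements are Theorem \ref{thm3}. Non-uniqueness at the endpoints is Theorem \ref{thm1}; the endpoint $\gamma=\infty$ does not occur for $\alpha>2$, and we may assume $\alpha_0>2$. Non-uniqueness for $\g>0$ and $\alpha\ge\alpha_0$ is Theorem \ref{thm2}. \qed

\end{document}
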